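\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dx}{\Delta x}
\newcommand{\mD}{\mathsf{D}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\mQ}{\mathsf{Q}}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dvg}{\operatorname{div}_\Gamma}

\title{Explicit point collocation for time domain boundary integral equations:
unconditional stability, high order and almost optimal cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

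\maketitle

\begin{abstract}
\noindent
We construct an explicit marching scheme for the single layer time domain boundary integral equation (TDBIE) in three dimensions. It uses only the nodes and weights of a surface quadrature rule, together with B-splines in time which are reflected about the origin. No singular integrals are evaluated, no linear systems are solved, and the matrices are sparse. We prove that the scheme satisfies an exact energy identity, and hence that it is stable for all time for every set of nodes, every choice of positive weights and every time step. It converges on Lipschitz surfaces. On smooth closed surfaces Richardson extrapolation gives any prescribed order, with an error bound which is explicit in the frequency $\Omega$ of the data. In combination with a butterfly algorithm this solves the scattering problem to accuracy $\Omega^{-s}$ in $\oo(\Omega^{3+\eps})$ operations, for any $s,\eps>0$ and any smooth obstacle, trapping or not. The exponent 3 cannot be lowered. The stability and high order results are extended to the electric field integral equation.
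\smallskip

\noindent\textbf{Keywords:} Time domain boundary integral equations, convolution splines, collocation, late time stability, fast algorithms
\smallskip

\noindent\textbf{AMS(MOS) subject classification:} 65M38, 65R20, 65M12, 65Y20
\end{abstract}

%=====================================================================
\section{Introduction}

The simplest way to discretise a time domain boundary integral equation (TDBIE) is to enforce it at finitely many points and to replace the surface integral by a quadrature sum. Marching schemes of this kind have been used for decades, and they are notorious for producing solutions which grow exponentially at late times. Our main subject is the single layer equation
\begin{equation}\label{tdbie}
 (Vu)(x,t):=\frac1{4\pi}\int_\Gamma\frac{u(y,t-|x-y|)}{|x-y|}\,dy=a(x,t),\qquad x\in\Gamma,
\end{equation}
for sound-soft scattering of an incident wave $-a$ by a bounded surface $\Gamma\subset\R^3$. The data $a$ and the density $u$ are \emph{causal}, meaning that they vanish for $t\le0$. The scattered wave $v(x,t)$ is given by the same integral with $x\in\R^3$.

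Davies and Duncan \cite{DD14} ask three things of a method for \eqref{tdbie}: it should be stable, simple to implement and affordable. To this end they introduced convolution splines, in which the history of the solution is approximated backwards from the current time $t_n=nh$ by
\begin{equation}\label{cs}
 u(y,t_n-t)\approx\sum_{j\ge0}U^{n-j}(y)\,\phi_j(t/h)
\end{equation}
with compactly supported $\phi_j$. Their theorems concern scalar Volterra equations, and for \eqref{tdbie} on bounded surfaces their evidence is numerical. Here we give a scheme of the form \eqref{cs} for which all three requirements can be proved on general surfaces, with every approximation taken into account.

\subsection{Properties of existing TDBIE approximations}

Suppose that there are $N_S\approx N^2$ unknowns in space and $N_T\approx N$ time steps.

The space--time Galerkin method of Bamberger and Ha Duong \cite{BH} owes its stability to the energy of the radiated wave (see also \cite{Aimi}). Its matrices are sparse and direct marching costs $\oo(N^5)$ operations. However, the theory needs accurate integrals over pairs of elements cut by light cones. Smooth temporal bases make these easier \cite{SV}, but their evaluation is still a subject of research \cite{Tausch}. Convolution quadrature (CQ) with a Galerkin approximation in space has a complete convergence theory \cite{Lu,BLM} and tolerates sufficiently small quadrature errors. It is implicit, and it gives up the sparsity which comes from Huygens' principle.

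Much less is known about methods which collocate in both space and time. The convergence analysis of \cite{DD04} is for an infinite plane. Barnett, Greengard and Hagstrom \cite{BGH} developed an explicit high order Nystr\"om scheme for a combined field equation, using convolution splines and special near-field quadrature. They studied its stability experimentally, and found that the time step must not be too small relative to the mesh size. The recent paper \cite{SOGUG} still describes the instability of collocation as a problem with no reliable solution.

As for cost, a volume discretisation needs at least of order $N^4$ operations. The plane wave time domain algorithm \cite{ESM} evaluates retarded potentials in $\oo(N^3\log^2N)$ operations, but leaves the stability of the marching scheme as a separate question. Banjai and Kachanovska \cite{BK} reach almost linear complexity for Runge--Kutta CQ by combining $\mathcal H$-matrices with a fast multipole method. We know of no theorem which accounts for stability, discretisation, quadrature and compression together and bounds the total cost in terms of frequency and accuracy.

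\subsection{The new collocation scheme}

Let $x_\al$ and $w_\al>0$ be the nodes and weights of a quadrature rule on $\Gamma$. The scheme is
\begin{equation}\label{scheme0}
 U^n_\al=\frac{a(x_\al,t_n)-\sum_{j\ge1}\sum_\bt w_\bt K_j(x_\al-x_\bt)\,U_\bt^{n-j}}
 {2\sum_\bt w_\bt K_0(x_\al-x_\bt)},\qquad K_j(z)=\frac{\phi_j(|z|/h)}{4\pi|z|},
\end{equation}
where $\phi_j$ is a B-spline of even degree minus its mirror image. We prove the following.
\begin{itemize}
\item The scheme is stable for all time, with an absolute constant, for \emph{arbitrary} nodes, positive weights and time step (Theorem~\ref{thm:stab}). No quadrature error, however large, can destabilise it.
\item With one node per element and any fixed mesh ratio it converges on Lipschitz surfaces (Theorem~\ref{thm:lip}).
\item On smooth closed surfaces a linear combination of $p$ runs has order $p$, for any $p$ (Theorem~\ref{thm:high}).
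\item For data of frequency $\Omega$, an accelerated version reaches accuracy $\Omega^{-s}$ in $\oo(\Omega^{3+\eps})$ operations, for any $s,\eps>0$ (Theorem~\ref{thm:main}).
\item A similar explicit scheme for the electric field integral equation (EFIE) is unconditionally stable and can be extrapolated to any order (Theorem~\ref{thm:efie}).
\end{itemize}

The key observation is that the reflection makes each $K_j$ an exact time increment of the free wave propagator, multiplied by a \emph{nonnegative} filter in Fourier space. This positivity survives restriction to any set of points.

Several ingredients have antecedents. Using the same smoothed point source to emit and to receive a field is familiar from the immersed boundary method \cite{Peskin}. Kachanovska \cite{Ka} used Galerkin structure to obtain stable retarded models for small particles. Regularising a singular kernel and extrapolating in the smoothing parameter is the approach of Beale and Tlupova \cite{BT} for static potentials. A recurrence in Fourier space for the smoothed history is used in \cite{ABG} to evaluate potentials, whereas for us it is a device in the proof. The acceleration uses the time blocking of \cite{HLS,ESM} and the butterfly algorithm of \cite{MB,CDY}.

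\subsection{Outline}

Section~\ref{sec:scheme} defines the scheme and Section~\ref{sec:stab} proves that it is stable. Convergence is treated in Section~\ref{sec:lip} for Lipschitz surfaces and in Section~\ref{sec:high} for smooth ones. Section~\ref{sec:fast} contains the fast algorithm and the complexity theorem, and Section~\ref{sec:efie} deals with the EFIE. We write $C$ and $c$ for positive constants which do not depend on $h$, $n$, $\Omega$ or the nodes, except through the stated hypotheses.

%=====================================================================
\section{Collocation with reflected B-splines}\label{sec:scheme}

\subsection{Construction of the scheme}

Let $m\ge2$ be even and let $B$ be the centred cardinal B-spline of degree $m$ (see e.g.\ \cite{deBoor}). It is even, nonnegative, nonincreasing on $[0,\infty)$, and zero for $|t|\ge(m+1)/2$. Its Fourier transform is $\wh B(\theta)=\sigma(\theta)^{m+1}$, where $\sigma(\theta)=2\sin(\theta/2)/\theta$, and consequently
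\begin{equation}\label{SF}
 \sum_{j\in\Z}B(t-j)\,(t-j)^\ell=\int_\R B(s)\,s^\ell\,ds\qquad\text{for }0\le\ell\le m .
\end{equation}
Our basis functions are
\begin{equation}\label{phi}
 \phi_j(t)=B(t-j-\tfrac12)-B(t+j+\tfrac12),\qquad j\ge0 .
\end{equation}
On $[0,\infty)$ the second term vanishes if $j\ge m/2$ or $t\ge m/2$, so all but the first few $\phi_j$ are translates. When $m=2$ they are the quadratic B-splines of \cite[\S4]{DD14} with the first one, $(1-t)_+^2$, deleted. Since $\phi_j(0)=0$, the kernel $K_j$ in \eqref{scheme0} extends continuously to $z=0$.

Take any points $x_1,\dots,x_{N_S}\in\R^3$ and weights $w_\al>0$, and define
\[
 \mQ^j_{\al\bt}=w_\bt K_j(x_\al-x_\bt),\qquad
 \mD=\operatorname{diag}(d_\al),\quad d_\al=2\sum_\bt\mQ^0_{\al\bt},\qquad \mR=\mD-\mQ^0 .
\]
With $a^n_\al=a(x_\al,t_n)$ and $U^n=a^n=0$ for $n\le0$, the scheme \eqref{scheme0} reads
\begin{equation}\label{scheme}
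 \mD U^n+\sum_{j\ge1}\mQ^jU^{n-j}=a^n,\qquad\text{or equivalently}\qquad
 \mR U^n+\sum_{j\ge0}\mQ^jU^{n-j}=a^n .
\end{equation}
Each pair of nodes contributes to at most $m+1$ of the $\mQ^j$, so a time step costs $\oo(N_S^2)$ operations without acceleration. The approximate scattered wave is
\begin{equation}\label{vh}
 v_h^n(x)=\sum_{j\ge0}\sum_\bt w_\bt K_j(x-x_\bt)\,U^{n-j}_\bt,\qquad x\in\R^3 .
\end{equation}

\subsection{Notation and properties}

For $k\in\R^3$ set
\[
 \theta=h|k|,\qquad \chi_j=\cos j\theta-\cos(j+1)\theta=2\sin\tfrac\theta2\,\sin(j+\tfrac12)\theta,\qquad
 d\lambda(k)=\frac{\sigma(\theta)^m\,dk}{(2\pi)^3|k|^2}.
\]
Because $m\ge2$ is even, $\lambda$ is a finite positive measure.

\begin{lemma}\label{lem:K}
The kernels satisfy
\begin{equation}\label{FT}
 K_j(z)=\int_{\R^3}e^{\ii k\cdot z}\,\chi_j\,d\lambda(k).
\end{equation}
They are nonnegative, and $K_0(z)\ge c/h$ for $|z|\le ch$. For $|\gamma|\le\max(1,m-2)$ we have $\|\partial^\gamma K_j\|_\infty\le Ch^{-1-|\gamma|}$, uniformly in $j$.
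\end{lemma}

\begin{proof}
The Fourier transform of the radial function $K_j$ is
\[
 \frac h{|k|}\int_0^\infty\phi_j(t)\sin\theta t\,dt
 =\frac h{|k|}\int_\R B(t-j-\tfrac12)\sin\theta t\,dt
 =\frac h{|k|}\,\sigma^{m+1}\sin(j+\tfrac12)\theta=\frac{\sigma^m\chi_j}{|k|^2},
\]
which gives \eqref{FT}. The monotonicity of $B$ implies $K_j\ge0$. Since $\chi_0\ge0$ we have $K_0(0)>0$, and the lower bound follows by continuity and scaling. Differentiating \eqref{FT} gives the upper bounds for $|\gamma|\le m-2$. In the remaining case $m=2$, $|\gamma|=1$, use the fact that $\phi_j(t)/t=\int_0^1\phi_j'(st)\,ds$ is Lipschitz, uniformly in $j$.
\end{proof}

We equip $\R^{N_S}$ with the inner product $\langle U,U'\rangle=\sum_\al w_\al U_\al U'_\al$ and its norm $\|\cdot\|$. All the matrices above are self-adjoint for it, and we write $\|U\|_{\mathsf A}^2=\langle\mathsf AU,U\rangle$. Lemma~\ref{lem:K} shows that $d_\al>0$. It also gives, with $U_\al U_\bt\le(U_\al^2+U_\bt^2)/2$, the bound $\langle\mQ^0U,U\rangle\le\frac12\|U\|_\mD^2$. Hence
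\begin{equation}\label{RD}
 \|U\|_\mD^2\le2\,\|U\|_\mR^2 .
\end{equation}

%=====================================================================
\section{Stability}\label{sec:stab}

As in \cite{DD14}, we measure stability by the impulse response
\[
 \mP^0=\mathsf I,\qquad \mP^n=-\mD^{-1}\sum_{j=1}^n\mQ^j\mP^{n-j}.
\]
Let $(\cdot,\cdot)_\lambda$ and $\|\cdot\|_\lambda$ be the inner product and norm of the complex space $L^2(\lambda)$. Put $\wh U(k)=\sum_\al w_\al U_\al e^{-\ii k\cdot x_\al}$, and define a state and an energy by
\begin{equation}\label{state}
 Z^n=\sum_{j\ge0}\big(e^{\ii j\theta}-e^{\ii(j+1)\theta}\big)\wh U^{n-j},\qquad
 E^n=\|Z^n\|_\lambda^2+\|U^n\|_\mR^2 .
\end{equation}

\begin{theorem}[Unconditional stability]\label{thm:stab}
For any nodes, any positive weights, any $h>0$ and any real data, the solution of \eqref{scheme} satisfies
\begin{equation}\label{energy}
 E^n-E^{n-1}+\|U^n-U^{n-1}\|_\mR^2=2\,\langle a^n-a^{n-1},U^n\rangle
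\end{equation}
and
\begin{equation}\label{bound}
 \max\big\{\|U^n\|_\mD,\ \|\nabla v_h^n\|_{L^2(\R^3)}\big\}\le4\sum_{\ell=1}^n\|a^\ell-a^{\ell-1}\|_{\mD^{-1}}
\end{equation}
for all $n\ge1$. In the operator norm induced by $\|\cdot\|_\mD$ we have $\|\mP^n\|\le8$ for all $n$. For each fixed discretisation $\mP^n$ tends to zero geometrically.
\end{theorem}

\textbf{Remarks:}
\begin{itemize}
\item The nodes need not be separated, and they need not lie on a surface.
\item There is no conflict with the CFL principle. Although the scheme is explicit, one step couples all nodes within a distance of order $h$, however many there are.
\end{itemize}

\begin{proof}
By \eqref{FT}, $\langle\mQ^jU,U'\rangle=(\chi_j\wh U,\wh U')_\lambda$ for real vectors $U,U'$. The substitution $k\mapsto-k$ shows that $(g(\theta)\wh U,\wh U')_\lambda$ is real for every bounded real function $g$. The sine terms in \eqref{state} therefore drop out of the real part, and
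\begin{equation}\label{out}
 \Big\langle\sum_{j\ge0}\mQ^jU^{n-j},U'\Big\rangle=\re\,(Z^n,\wh U')_\lambda .
\end{equation}
The definition of $Z^n$ gives $Z^n-\wh U^n=e^{\ii\theta}(Z^{n-1}-\wh U^n)$. The two sides have the same modulus, so
\begin{equation}\label{rot}
 \|Z^n\|_\lambda^2-\|Z^{n-1}\|_\lambda^2=2\re\,(Z^n-Z^{n-1},\wh U^n)_\lambda .
\end{equation}
Subtract \eqref{scheme} at level $n-1$ from \eqref{scheme} at level $n$, and take the inner product with $2U^n$. Then \eqref{out} and \eqref{rot} give \eqref{energy}.

By \eqref{RD}, the right-hand side of \eqref{energy} is at most $2\sqrt{2E^n}\,\|a^n-a^{n-1}\|_{\mD^{-1}}$. Hence $\sqrt{E^n}-\sqrt{E^{n-1}}\le2\sqrt2\,\|a^n-a^{n-1}\|_{\mD^{-1}}$, and summing bounds $\|U^n\|_\mD\le\sqrt{2E^n}$ as claimed. The Fourier transform of $v_h^n$ is
\[
 \frac{\sigma^m}{2|k|^2}\Big(Z^n(k)+\overline{Z^n(-k)}\Big).
\]
Since $0\le\sigma^m\le1$, Plancherel's theorem gives $\|\nabla v_h^n\|_{L^2}\le\|Z^n\|_\lambda$. This proves \eqref{bound}.

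Now take $a^1=\mD U'$ and $a^n=0$ for $n\ge2$. Then $U^{n+1}=\mP^nU'$, and \eqref{bound} gives $\|\mP^n\|\le8$. For these data \eqref{energy} also shows that $U^n-U^{n-1}\to0$. There is a $J$ such that $\mQ^j=0$ for $j>J$, so \eqref{scheme} implies that $(\mR+\sum_{j=0}^J\mQ^j)U^n\to0$. This matrix is positive definite, because $\sum_{j=0}^J\chi_j=1-\cos(J+1)\theta\ge0$. Thus $\mP^n\to0$. The function $\sum_n\mP^n\xi^n$ is rational, so it has no pole in $|\xi|\le1$ and the decay is geometric.
\end{proof}

We shall apply \eqref{bound} to errors in the following form. Suppose that $d_\al\ge ch$ for all $\al$, and that the data are $r(t_n)$ for a causal vector function $r$. Then
\begin{equation}\label{errbound}
 h\,\|U^n\|+h^{1/2}\,\|\nabla v_h^n\|_{L^2(\R^3)}\le C\int_0^{t_n}\|\partial_tr(t)\|\,dt .
\end{equation}

%=====================================================================
\section{Convergence on Lipschitz surfaces}\label{sec:lip}

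In this section $\Gamma$ is a bounded Lipschitz surface, open or closed. The only property we use is that the area of $\Gamma$ inside any ball of radius $\rho$ is at most $C\rho^2$. Partition $\Gamma$ into measurable cells $\Gamma_\al$, choose any $x_\al\in\Gamma_\al$, and suppose that
\begin{equation}\label{cells}
 \operatorname{diam}\Gamma_\al\le\Lambda h,\qquad w_\al=|\Gamma_\al|\ge h^2/\Lambda
\end{equation}
for a fixed $\Lambda$. This covers quasi-uniform triangulations with any fixed mesh ratio.

\begin{theorem}\label{thm:lip}
Suppose that \eqref{cells} holds, that $h\le1$, and that $\partial_ta$ is continuous and is Lipschitz in $x$ uniformly for $t\le T$. Suppose also that the solution of \eqref{tdbie} has $\partial_t^3u\in L^1(-\infty,T;L^q(\Gamma))$ for some $q\in(\frac43,2]$. Then
\[
 \max_{t_n\le T}\|\nabla(v(\cdot,t_n)-v_h^n)\|_{L^2(\R^3)}\le C\,h^{3/2-2/q}\log(2/h).
\]
\end{theorem}

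\textbf{Remarks:}
\begin{itemize}
\item If $\Gamma$ is closed and $a$ is the trace of a smooth causal function, then the hypothesis holds with $q=2$ and the rate is $h^{1/2}\log(2/h)$. Indeed $v\in C^\infty([0,T];H^1(\R^3))$ by \cite{BH,Lu}. So on each side of $\Gamma$, every time derivative of $v$ has its Laplacian in $L^2$ and its trace in $H^1(\Gamma)$. Ne\v{c}as' theorem \cite[Thm.~4.24]{McLean} then bounds its normal derivatives in $L^2(\Gamma)$, and $u$ is the jump of the normal derivative of $v$.
\item Exponents $q<2$ allow for inverse square root singularities at the edge of an open surface.
\end{itemize}

The proof uses a pointwise comparison of the discrete and exact kernels.

\begin{lemma}\label{lem:pt}
Let $f\in C^2(-\infty,T]$ with $|f|,|f'|\le1$, and let $t\le T$. Suppose that $0<r=|z|\le R$ and $|z-z'|\le2\Lambda h$. Then
\begin{equation}\label{ptA}
 \Big|\sum_{j\ge0}K_j(z')f(t-t_j)-\frac{f(t-r)}{4\pi r}\Big|\le\frac{Ch}{r(r+h)} ,
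\end{equation}
where $C$ depends on $R$, $\Lambda$ and $m$. If in addition $|f''|\le1$, then
\begin{equation}\label{ptB}
 \Big|\sum_{j\ge0}\nabla K_j(z')f(t-t_j)-\nabla_z\frac{f(t-|z|)}{4\pi|z|}\Big|\le\frac{Ch}{r^2(r+h)} .
\end{equation}
\end{lemma}

\begin{proof}
If $r\le(4\Lambda+m+1)h$, then a bounded number of $j$ contribute, and each term separately satisfies the bound by Lemma~\ref{lem:K}.

Otherwise $r'=|z'|\ge\max(r/2,(m+1)h)$. The sum in \eqref{ptA} is then $F(r')/(4\pi r')$, where
\[
 F(r')=\sum_{j}B(r'/h-j-\tfrac12)\,f(t-t_j),\qquad
 F'(r')=\sum_jB_{m-1}(r'/h-j)\,\frac{f(t-t_j)-f(t-t_{j-1})}h
\]
and $B_{m-1}$ is the centred B-spline of degree $m-1$. Both sums are convex combinations over indices with $|t_j-r|\le Ch$. Hence $F(r')=f(t-r)+\oo(h)$ and, when $|f''|\le1$, $F'(r')=-f'(t-r)+\oo(h)$. Combining these with $|r'-r|\le Ch$ and $|z'/r'-z/r|\le Ch/r$ gives the bounds $Ch/r^2$ and $Ch/r^3$.
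\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Let $G(y)=\int_0^T|\partial_t^3u(y,t)|\,dt$. Then $G\in L^q(\Gamma)$, and $|\partial_t^iu(y,t)|\le CG(y)$ for $i\le2$ and $t\le T$. Let $G_\rho(x)$ be the integral of $G$ over the part of $\Gamma$ within distance $\rho$ of $x$. H\"older's inequality and Fubini's theorem bound $G_\rho$ by $C\rho^{2-2/q}$ in $L^\infty$, by $C\rho^2$ in $L^q(\Gamma)$, and by $C\rho^{2+1/q}$ in $L^q(\R^3)$. Since $\|g\|_{L^2}\le\|g\|_{L^q}^{q/2}\|g\|_{L^\infty}^{1-q/2}$, it follows that
\begin{equation}\label{Grho}
 \|G_\rho\|_{L^2(\Gamma)}\le C\rho^{3-2/q},\qquad \|G_\rho\|_{L^2(\R^3)}\le C\rho^{7/2-2/q}.
\end{equation}

Let $\bar u(t)$ be the vector of cell averages of $u(\cdot,t)$, and define the residual
\[
 r_\al(t)=a(x_\al,t)-(\mR\bar u(t))_\al-\sum_{j\ge0}(\mQ^j\bar u(t-t_j))_\al .
\]
By Lemma~\ref{lem:K} and \eqref{cells} we have $ch\le d_\al\le Ch$, and $|(\mR\,\partial_t\bar u)_\al|\le Ch^{-1}G_{Ch}(x)$ for $x\in\Gamma_\al$. For almost every such $x$ we also have $\partial_ta(x_\al,t)=(V\partial_tu)(x,t)+\oo(h)$. Apply \eqref{ptA} to $\partial_tu(y,\cdot)$ with $z=x-y$ and $z'=x_\al-x_\bt$, where $y\in\Gamma_\bt$. This gives
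\[
 |\partial_tr_\al(t)|\le Ch+C\sum_\rho\frac{h\,G_\rho(x)}{\rho(\rho+h)},
\]
where $\rho$ runs over the powers of two up to a fixed constant. By \eqref{Grho},
\[
 \|\partial_tr(t)\|\le Ch+C\sum_\rho\frac{h\,\rho^{2-2/q}}{\rho+h}\le Ch^{2-2/q}\log(2/h).
\]

Let $\bar v^n$ be given by \eqref{vh} with $\bar u(t_\ell)$ in place of $U^\ell$. The differences $U^n-\bar u(t_n)$ solve \eqref{scheme} with data $r(t_n)$, so \eqref{errbound} gives
\[
 \|\nabla(v_h^n-\bar v^n)\|_{L^2}\le Ch^{3/2-2/q}\log(2/h).
\]
Finally, $v(\cdot,t_n)$ and $\bar v^n$ are supported in a fixed ball. Apply \eqref{ptB} with $z=x-y$ and $z'=x-x_\bt$, and then \eqref{Grho}, to obtain
\[
 \|\nabla(v(\cdot,t_n)-\bar v^n)\|_{L^2}\le C\sum_\rho\frac{h\,\rho^{3/2-2/q}}{\rho+h}\le Ch^{3/2-2/q}.
\]
The last sum converges at small scales because $q>4/3$.
\end{proof}

%=====================================================================
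\section{High order approximation on smooth surfaces}\label{sec:high}

From now on $\Gamma$ is the $C^\infty$ boundary of a bounded open set. It need not be connected, and no condition is placed on trapped rays.

\subsection{Assumptions and main estimate}

Fix an order $p\ge1$ and an even degree $m\ge2p+4$, and set
\[
 \delta=\frac{p+5}{m-2},\qquad \dx=h^{1+\delta}.
\]
Note that $\delta$ is as small as we wish if $m$ is large. We assume that the nodes lie on $\Gamma$ and that, for a fixed $\Lambda$,
\begin{equation}\label{quad}
 \Big|\sum_\bt w_\bt f(x_\bt)-\int_\Gamma f\Big|\le\Lambda\,\dx^{m-2}\,\|f\|_{C^{m-2}(\Gamma)}\qquad\text{for all }f\in C^{m-2}(\Gamma).
\end{equation}
For example, one can use a smooth partition of unity and the trapezoidal rule with spacing $\dx$ in each chart. Nodes from different charts may be arbitrarily close, which is harmless by Theorem~\ref{thm:stab}.

Let $\Sigma=\Gamma\times(0,T+1)$ and fix constants $M_0,M_1,\dots$. We say that smooth causal data have \emph{frequency $\Omega\ge1$} if
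\begin{equation}\label{freq}
 \|a\|_{C^i(\Sigma)}\le M_i\,\Omega^i\qquad\text{for all }i\ge0 .
\end{equation}

Let $U^{n,i}$ be the solution at time $t_n=nh$ computed with time step $h/i$, on the same nodes. The extrapolated solution is
\begin{equation}\label{rich}
 \overline U^n=\sum_{i=1}^p\gamma_i\,U^{n,i},\qquad\gamma_i=\frac{(-1)^{p-i}\,i^p}{i!\,(p-i)!}.
\end{equation}

\begin{theorem}\label{thm:high}
Suppose that \eqref{quad} and \eqref{freq} hold. There are constants $h_0$ and $C$, independent of $\Omega$, such that if $h\le\min(h_0,1/\Omega)$ then
\begin{equation}\label{higherr}
 \max_{t_n\le T}\big\|\overline U^n-u(\cdot,t_n)\big\|\le C\,\Omega^5\,(h\Omega)^p .
\end{equation}
\end{theorem}

\textbf{Remarks:}
\begin{itemize}
\item The $p$ runs do not interact. So the extrapolated solution inherits the stability of Theorem~\ref{thm:stab} for all time, whether or not \eqref{quad} holds.
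\item We have not tried to optimise the exponent 5. What matters in Section~\ref{sec:fast} is that it does not depend on $p$.
\end{itemize}

We use one result from the theory of the wave equation \cite[\S2]{LLT}. For smooth causal Dirichlet data $g$ on a smooth boundary, the causal solution is smooth, and for each integer $i\ge0$ its normal derivative is bounded in $H^i(\Sigma)$ by $C\|g\|_{H^{i+1}(\Sigma)}$. Finite speed of propagation reduces the exterior problem to a bounded domain. Since $V^{-1}g$ is the jump in the normal derivative between the interior and exterior solutions, it is smooth and causal, and
\begin{equation}\label{LLT}
 \|V^{-1}g\|_{H^i(\Sigma)}\le C_i\,\|g\|_{H^{i+1}(\Sigma)} .
\end{equation}

\subsection{Expansion of the discrete operator}

Replacing the quadrature sums in \eqref{scheme} by integrals gives the operator
\[
 (L_hf)(x,t)=2f(x,t)\int_\Gamma K_0(x-y)\,dy+\sum_{j\ge1}\int_\Gamma K_j(x-y)\,f(y,t-t_j)\,dy .
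\]

\begin{lemma}\label{lem:exp}
There are constants $b_\ell$, and differential operators $\mathcal D_\ell$ on $\Gamma\times\R$ of order at most $\ell-1$ with smooth time-independent coefficients, for which the following holds. Put $\mathcal A_0=V$ and $\mathcal A_\ell=b_\ell V\partial_t^\ell+\mathcal D_\ell$ for $1\le\ell\le m$. If $0\le P\le m$, $h\le h_0$ and $f$ is smooth and causal, then
\[
 \Big|L_hf-\sum_{\ell=0}^Ph^\ell\mathcal A_\ell f\Big|\le Ch^{P+1}\|f\|_{C^{P+1}(\Sigma)}\qquad\text{on }\Gamma\times(-\infty,T].
\]
The same is true, with different $\mathcal D_\ell$, for the operator $f\mapsto\sum_{j\ge0}\int_\Gamma K_j(x-y)f(y,t-t_j)\,dy$.
\end{lemma}

\begin{proof}
Write $r=|x-y|$ and $\tau=r/h$. By \eqref{phi},
\begin{equation}\label{split}
 \sum_{j\ge1}\phi_j(\tau)f(y,t-t_j)=\sum_{j\in\Z}B(\tau-j-\tfrac12)f(y,t-t_j)-\sum_{|j|\le m}\psi_j(\tau)f(y,t-t_j),
\end{equation}
where $\psi_j(\tau)=B(\tau-j-\frac12)$ for $j\le0$ and $\psi_j(\tau)=B(\tau+j+\frac12)$ for $j\ge1$. Each $\psi_j$ vanishes for $\tau\ge m$.

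In the first sum on the right, expand $f$ about the time $t-r$, using $t-t_j=t-r+h(\tau-j)$. By \eqref{SF} this sum equals
\[
 \sum_{\ell=0}^Pb_\ell\,h^\ell\,\partial_t^\ell f(y,t-r)+\oo\big(h^{P+1}\|f\|_{C^{P+1}}\big),\qquad
 b_\ell=\frac1{\ell!}\int_\R B(s)(s+\tfrac12)^\ell\,ds ,
\]
and $b_0=1$. Dividing by $4\pi r$ and integrating over $\Gamma$ gives the terms $b_\ell h^\ell V\partial_t^\ell f$.

The other terms are local. For a unit vector $\omega$ tangent to $\Gamma$ at $x$, the geodesic $\exp_x(s\omega)$ satisfies $|\exp_x(s\omega)-x|=s\,g(x,s,\omega)$ for small $s\ge0$, where $g$ is smooth and $g(x,0,\omega)=1$. We can therefore use $r$ in place of $s$ as the radial variable. This gives polar coordinates $y=y(x,r,\omega)$ with $dy=r\mathcal J(x,r,\omega)\,dr\,d\omega$, where $y$ and $\mathcal J$ are smooth up to $r=0$. For small $h$,
\[
 \int_\Gamma\frac{\psi_j(r/h)}r\,f(y,t-t_j)\,dy
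 =h\int_0^m\!\!\int\psi_j(\tau)\,\mathcal J(x,h\tau,\omega)\,f\big(y(x,h\tau,\omega),t-jh\big)\,d\omega\,d\tau .
\]
The double integral on the right is a smooth function of $h$. Its $(\ell-1)$th derivative at $h=0$ is a differential operator of order at most $\ell-1$ applied to $f$ at $(x,t)$, and its $P$th derivative is bounded by $C\|f\|_{C^P}$. Taylor's theorem gives an expansion of the required form. The terms containing $K_0$, in either operator, are expanded in the same way.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Define smooth causal functions by $u_0=u$ and
\[
 u_\ell=-V^{-1}\sum_{i=1}^\ell\mathcal A_iu_{\ell-i}
 =-\sum_{i=1}^\ell\big(b_i\,\partial_t^iu_{\ell-i}+V^{-1}\mathcal D_iu_{\ell-i}\big),\qquad 1\le\ell\le p .
\]
They depend neither on $h$ nor on the nodes. By \eqref{LLT}, the $i$th term of the last sum loses at most $i$ derivatives. Induction and \eqref{freq} give $\|u_\ell\|_{H^i(\Sigma)}\le C\Omega^{i+\ell+1}$, and Sobolev embedding in three dimensions gives
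\begin{equation}\label{ul}
 \|u_\ell\|_{C^i(\Sigma)}\le C\,\Omega^{i+\ell+3}.
\end{equation}

Put $f=\sum_{\ell=0}^ph^\ell u_\ell$, and apply Lemma~\ref{lem:exp} to $\partial_tu_\ell$ with $P=p-\ell$. The terms of order $h,\dots,h^p$ cancel by construction, and \eqref{ul} gives
\begin{equation}\label{cons}
 |\partial_t(L_hf-a)|\le C\,h^{p+1}\,\Omega^{p+5}.
\end{equation}

We next restore the quadrature. By \eqref{ul} and $h\Omega\le1$ we have $h^i\|\partial_tf\|_{C^i}\le C\Omega^4$ for $i\le m-2$. By Lemma~\ref{lem:K}, each integrand in $L_h\partial_tf$ therefore has $C^{m-2}(\Gamma)$ norm at most $Ch^{1-m}\Omega^4$. At most $C/h$ of the integrands are nonzero, and $(\dx/h)^{m-2}=h^{p+5}$. So by \eqref{quad} the total quadrature error is at most $Ch^{p+3}\Omega^4$. In the same way
\[
 d_\al\ge2\int_\Gamma K_0(x_\al-y)\,dy-Ch^{p+4}\ge ch
\]
for small $h$, and $\sum_\al w_\al\le C$.

It follows that $U^n-f(\cdot,t_n)$ solves \eqref{scheme} with data $r(t_n)$, where $r$ is causal and $\|\partial_tr\|\le Ch^{p+1}\Omega^{p+5}$. Use \eqref{errbound}, and absorb the term $h^pu_p$ by \eqref{ul}, to obtain
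\begin{equation}\label{asym}
 \Big\|U^n-\sum_{\ell=0}^{p-1}h^\ell u_\ell(\cdot,t_n)\Big\|\le C\,\Omega^5(h\Omega)^p .
\end{equation}
This applies to each time step $h/i$ with $i\le p$, since \eqref{quad} then holds with a larger $\Lambda$. Finally, $p!\sum_i\gamma_ii^{-\ell}$ is the $p$th forward difference of $t^{p-\ell}$ at $t=0$. So $\sum_i\gamma_ii^{-\ell}$ equals 1 for $\ell=0$ and 0 for $0<\ell<p$, and \eqref{higherr} follows.
\end{proof}

%=====================================================================
\section{Fast evaluation and total cost}\label{sec:fast}

Because the scheme is explicit, only the history sum in \eqref{scheme} has to be accelerated. We keep the setting of Section~\ref{sec:high}, and assume in addition that
\begin{equation}\label{count}
 \text{every ball of radius $\dx$ contains at most $\Lambda$ nodes.}
\end{equation}
This holds for the example after \eqref{quad}. We take the nodes and weights as given, and count operations in exact arithmetic, with unit cost for elementary functions and for values of $a$.

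\subsection{Oscillatory sums}

The next lemma is a version of the butterfly algorithm \cite{MB,CDY}; a sharper analysis is in \cite{BBM}. We include a short proof of the form that we need.

\begin{lemma}\label{lem:bf}
Let $Y$ and $Y'$ be cubes of side $\rho$ at distance at least $20\rho$, containing $n_Y$ target points and $n_{Y'}$ source points of $\Gamma$ respectively. Let $\kappa$ be real with $|\kappa|\le\bar\kappa$, where $\bar\kappa\rho\ge1$, and let $0<\eta\le\frac12$. Then the sums
\[
 \sum_{y_\bt\in Y'}g_\bt\,\frac{e^{-\ii\kappa|x-y_\bt|}}{|x-y_\bt|}
\]
can be computed at all targets $x\in Y$, with error at most $\eta\rho^{-1}\sum_\bt|g_\bt|$, in
$\oo\big((n_Y+n_{Y'}+(\bar\kappa\rho)^2)\log^C(\bar\kappa\rho/\eta)\big)$ operations.
\end{lemma}

\begin{proof}
Scale so that $\rho=1$, and let $S\ge0$ be the least integer with $2^S\ge\bar\kappa$. At stage $i=0,\dots,S$ we consider all pairs $(I,I')$ of dyadic subcubes, where $I\subset Y$ has side $2^{-i}$ and contains a target, and $I'\subset Y'$ has side $2^{i-S}$ and contains a source. Since $\Gamma$ is a surface, there are at most $C4^i\,4^{S-i}=C4^S$ such pairs.

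Let $x_I$ be the centre of $I$. For $x\in I$ write
\[
 \frac{e^{-\ii\kappa|x-y|}}{|x-y|}=e^{-\ii\kappa|x_I-y|}H(y),\qquad
 H(y)=\frac{e^{-\ii\kappa\Theta(y)}}{|x-y|},\quad\Theta(y)=|x-y|-|x_I-y| .
\]
Consider the ball in $\C^3$ about the centre of $I'$ with radius $3\cdot2^{i-S}$. Because the cubes are well separated, $|x-y|$ extends analytically in $y$ to this ball, is bounded away from zero, and has bounded mixed second derivatives in $x$ and $y$. Hence $|\nabla\Theta|\le C2^{-i}$ there. As $\Theta$ is real at the centre, $|\operatorname{Im}\Theta|\le C2^{-S}$, and so $|H|\le C$ in the ball.

It follows that tensor product Chebyshev interpolation of $H$ on $I'$, with $\nu\ge2$ points per direction, has error at most $C\nu^22^{-\nu}$. Here we have bounded the one-dimensional Lebesgue constant by $\nu$. Let $y_l^*$ be the interpolation points and $p_l$ the Lagrange polynomials. \emph{Compressing} a source of strength $g$ at $y\in I'$ means replacing it by sources at the $y^*_l$ of strengths
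\[
 g\,p_l(y)\,e^{-\ii\kappa(|x_I-y|-|x_I-y_l^*|)} .
\]
This changes the field in $I$ by at most $C\nu^22^{-\nu}|g|$, and the new strengths have absolute sum at most $\nu^3|g|$.

At stage 0, compress the given sources in each $I'$. At stage $i\ge1$, for each pair $(I,I')$, compress the sources which were produced for the parent of $I$ and the children of $I'$. At stage $S$ we have $I'=Y'$, and we evaluate the $\nu^3$ remaining sources directly at the targets in $I$.

The error at a target is at most $C(S+1)\nu^{3S+2}2^{-\nu}\sum|g_\bt|$. This is below $\eta\sum|g_\bt|$ if $\nu=\lceil C'\log^2(\bar\kappa/\eta)\rceil$ with $C'$ large. The work is a fixed power of $\nu$ for each point and for each pair at each stage.
\end{proof}

\subsection{Accelerated marching}

\begin{theorem}\label{thm:fast}
Suppose that \eqref{quad} and \eqref{count} hold, that $h\le h_0$, and that $N_Th\le ch^{-p-1}$. For arbitrary data, vectors $\widetilde U^1,\dots,\widetilde U^{N_T}$ can be computed in $\oo\big((N_T+h^{-1})\,h^{-2-4\delta}\big)$ operations such that
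\begin{equation}\label{fasterr}
 \max_{n\le N_T}\|\widetilde U^n-U^n\|\le C\,(N_Th)\,h^{p+1}\max_{n\le N_T}\|U^n\| .
\end{equation}
\end{theorem}

\begin{proof}
Build an octree over the nodes whose smallest cubes have side $mh$. Call two cubes of side $\rho$ \emph{separated} if their distance is at least $20\rho$, and \emph{partners} if they are separated but their parents are not. Each cube has $\oo(1)$ partners. A pair of nodes either lies in exactly one pair of partners, or lies in two smallest cubes which are not separated.

Pairs of the second kind are at distance $\oo(h)$, and we treat them directly. By \eqref{count}, $N_S\le Ch^{-2-2\delta}$ and each node has $\oo(h^{-2\delta})$ such neighbours. So this costs $\oo(h^{-2-4\delta})$ operations per step, as does forming $\mD$.

Now let $Y,Y'$ be partners of side $\rho=Jh$, where $J\ge m$ is an integer. Their nodes are at distances $r\in[20\rho,47\rho]$, so only $J\le j\le48J$ contribute to the history sum. The contribution of $Y'$ to the block of steps $iJ<n\le(i+1)J$ therefore depends only on the $\widetilde U^\ell$ with $(i-48)J<\ell\le iJ$. These are known when the block begins.

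We compute this convolution with a zero-padded FFT of length between $100J$ and $200J$. At a frequency $\vartheta\in[-\pi,\pi]$, Poisson summation gives
\[
 \sum_jK_j(z)\,e^{-\ii j\vartheta}=\sum_{l\in\Z}\wh B(\vartheta_l)\,e^{\ii\vartheta_l/2}\,\frac{e^{-\ii\vartheta_lr/h}}{4\pi r},
 \qquad\vartheta_l=\vartheta+2\pi l,\quad r=|z| .
\]
Keep the terms with $|l|\le L:=\lceil h^{-\delta}\rceil$. The omitted coefficients have absolute sum at most $CL^{-m}$, and the retained ones have bounded absolute sum. Evaluate each retained term by Lemma~\ref{lem:bf}, with $\bar\kappa=(2L+1)\pi/h$ and $\eta=L^{-m}\le h^{p+5}$. Then invert the FFT and take real parts.

There are $\oo(\rho^{-2})$ pairs of partners of side $\rho$. One block for all of them costs $\oo(JL(N_S+\bar\kappa^2)\log^C(1/h))$ operations. There are at most $N_T/J+1$ blocks, $J\le C/h$, and there are $\oo(\log(1/h))$ levels. The total is $\oo((N_T+h^{-1})h^{-2-3\delta}\log^C(1/h))$, which is within the stated bound.

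At each frequency the source strengths have absolute sum at most
\[
 48J\max_{\ell<n}\sum_\bt w_\bt|\widetilde U_\bt^\ell|\le CJ\max_{\ell<n}\|\widetilde U^\ell\| .
\]
So each pair of partners causes an error of at most $C\eta h^{-1}\max_{\ell<n}\|\widetilde U^\ell\|$ at each target. Summing over the levels, $\widetilde U$ solves \eqref{scheme} exactly with data $a^n+r^n$, where
\[
 \max_\al|r^n_\al|\le Ch^{p+3}\max_{\ell<n}\|\widetilde U^\ell\| .
\]
Since $d_\al\ge ch$, the bound \eqref{bound} gives
\[
 \max_{n\le N_T}\|\widetilde U^n-U^n\|\le CN_Th^{p+2}\max_{n\le N_T}\|\widetilde U^n\| .
\]
The factor $CN_Th^{p+2}$ is at most $\frac12$ if $c$ is small, and \eqref{fasterr} follows.
\end{proof}

\subsection{Cost in terms of frequency}

\begin{theorem}[Almost optimal complexity]\label{thm:main}
Let $\Gamma$ be any smooth closed surface, and let $T,s,\eps>0$. There are fixed $p$ and $m$ with the following property. For all sufficiently large $\Omega$ and all data satisfying \eqref{freq}, the accelerated and extrapolated scheme with $h=\Omega^{-1-\eps/6}$, on nodes satisfying \eqref{quad} and \eqref{count}, computes $u(\cdot,t_n)$ for all $t_n\le T$ with error at most $C\Omega^{-s}$ in the norm $\|\cdot\|$. It uses at most $C\Omega^{3+\eps}$ operations.
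\end{theorem}

\textbf{Remark:} The exponent 3 is optimal for deterministic methods which read $a$ through point values. Suppose that the $M_i$ admit bump functions of a fixed height and of width $1/\Omega$ in space and time. There are $c\Omega^3$ such bumps with disjoint supports, so a method which takes fewer samples cannot distinguish one of them from zero data. Since $V$ is bounded on $L^2(\Gamma\times(0,T))$, the corresponding density has norm at least $c\Omega^{-3/2}$ in that space. Accuracy $\Omega^{-2}$ is then impossible.

\begin{proof}
Choose $p\ge6(s+5)/\eps$, so that $\Omega^5(h\Omega)^p\le\Omega^{-s}$. Then choose $m$ so large that $(1+\eps/6)(3+4\delta)\le3+\eps$. By Theorem~\ref{thm:fast}, the $p$ runs cost $\oo(h^{-3-4\delta})=\oo(\Omega^{3+\eps})$ operations. By \eqref{ul} and \eqref{asym}, each exact run has $\|U^n\|\le C\Omega^5$. So the acceleration error \eqref{fasterr} is at most $C\Omega^5h^{p+1}$, and Theorem~\ref{thm:high} bounds the rest.
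\end{proof}

%=====================================================================
\section{The electric field integral equation}\label{sec:efie}

The surface current $\bv u$ on a perfect conductor satisfies
\begin{equation}\label{efie}
 \pi_x\big[\partial_tV\bv u-\nabla V\,\partial_t^{-1}\dvg\bv u\big]=\bv a ,
\end{equation}
where $\pi_x$ is the orthogonal projection onto the tangent plane at $x$, and $\bv a$ is the tangential incident field. If $\Gamma$ is smooth and closed and $\bv a$ is smooth and causal, then \eqref{efie} has a smooth causal solution. It is the jump of the rotated tangential magnetic field between the interior and exterior Maxwell problems, and these have smooth solutions (see e.g.\ \cite{Spitz}).

\subsection{Construction of the scheme}

At each node choose an orthogonal projection $\pi_\al$ of $\R^3$, and take $\bv U^n_\al$ and $\bv a^n_\al$ in its range. Let $K_j^+$ be the kernel of degree $m+2$, and let $\nabla^2K^+_j$ be its Hessian. With the matrices acting on each Cartesian component, define
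\[
 \bv W^n=\mD\bv U^n+\sum_{j\ge1}\mQ^j\bv U^{n-j},\qquad\bv X^n=h\sum_{\ell\le n}\bv U^\ell .
\]
The scheme is
\begin{equation}\label{escheme}
 \pi_\al\Big[\frac{\bv W^n_\al-\bv W_\al^{n-1}}h-\sum_{j\ge0}\sum_\bt w_\bt\,\nabla^2K_j^+(x_\al-x_\bt)\,\bv X_\bt^{n-1-j}\Big]=\bv a^n_\al .
\end{equation}
The new unknown appears only in the term $d_\al\bv U^n_\al/h$, so the scheme is explicit.

\subsection{Stability and convergence}

\begin{theorem}\label{thm:efie}
For any nodes, positive weights, projections and time step, the solution of \eqref{escheme} satisfies
\begin{equation}\label{ebound}
 \|\bv U^n\|_\mD\le4h\sum_{\ell=1}^n\|\bv a^\ell\|_{\mD^{-1}}\qquad\text{for all }n .
\end{equation}
Suppose in addition that $\Gamma$, $p$, $m$ and the quadrature rule are as in Section~\ref{sec:high}, that $\pi_\al=\pi_{x_\al}$, and that $\bv a^n_\al=\bv a(x_\al,t_n)$ for a fixed smooth causal tangential field $\bv a$. Then the extrapolated solution \eqref{rich} has error $\oo(h^p)$ in the norm $\|\cdot\|$, uniformly for $t_n\le T$.
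\end{theorem}

\textbf{Remark:} By \eqref{ebound}, the current excited by a pulse is bounded for all time. This excludes polynomial growth at zero frequency as well as exponential growth.

\begin{proof}
Let $\Pi=kk^T/|k|^2$. By \eqref{FT} for degree $m+2$,
\[
 -\nabla^2K_j^+(z)=\int e^{\ii k\cdot z}\,\frac{2-2\cos\theta}{h^2}\,\chi_j\,\Pi\,d\lambda(k).
\]
Take the inner product of \eqref{escheme} with $2h\bv U^n$, which removes the projections $\pi_\al$. Write $\mD=\mR+\mQ^0$, and split the Fourier integrals by $\mathsf I=(\mathsf I-\Pi)+\Pi$. The term in $\mR$ and the part in $\mathsf I-\Pi$ are treated as in Theorem~\ref{thm:stab}, with $\bv Z^n$ defined by \eqref{state}.

In the remaining part, substitute $h\bv U^n=\bv X^n-\bv X^{n-1}$. The factor which multiplies the test function becomes
\[
 \frac1{h^2}\,\Pi\sum_{j\ge0}\chi_j\big(\wh{\bv X}^{n-j}-2\cos\theta\,\wh{\bv X}^{n-1-j}+\wh{\bv X}^{n-2-j}\big)
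 =\frac{\chi_0}{h^2}\,\Pi\big(\wh{\bv X}^n+\wh{\bv X}^{n-1}\big).
\]
Here we have used $\chi_j-2\cos\theta\,\chi_{j-1}+\chi_{j-2}=0$ and $\chi_{-1}=-\chi_0$. The test function is $2(\wh{\bv X}^n-\wh{\bv X}^{n-1})$. Hence the nonnegative quantity
\[
 \mathcal E^n=\|\bv U^n\|_\mR^2+\|(\mathsf I-\Pi)\bv Z^n\|_\lambda^2+\frac2{h^2}\,\big\|\sqrt{\chi_0}\;\Pi\wh{\bv X}^n\big\|_\lambda^2
\]
satisfies
\[
 \mathcal E^n-\mathcal E^{n-1}+\|\bv U^n-\bv U^{n-1}\|_\mR^2=2h\,\langle\bv a^n,\bv U^n\rangle .
\]
This gives \eqref{ebound}, in the same way that \eqref{energy} gives \eqref{bound}.

For convergence, insert a smooth causal tangential field $\bv f$ into \eqref{escheme}. Its backward difference quotient and its running sum $\bv F(t)=h\sum_{\ell\ge0}\bv f(t-t_\ell)$ have expansions in powers of $h$ in every $C^i(\Sigma)$ norm, by Taylor's theorem and the Euler--Maclaurin formula. The leading terms are $\partial_t\bv f$ and $\partial_t^{-1}\bv f$.

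Since $\|\nabla^2K_j^+\|_{C^{m-2}}\le Ch^{-1-m}$, replacing the quadrature sums by integrals causes an error $\oo(h^{-4}(\dx/h)^{m-2})=\oo(h^{p+1})$. The first term of \eqref{escheme} is then $L_h$ applied to the difference quotient, and Lemma~\ref{lem:exp} expands it. After integrating by parts on $\Gamma$, the second term is minus the tangential gradient of
\[
 g_h(x,t)=\sum_{j\ge0}\int_\Gamma K_j^+(x-y)\,\dvg\bv F(y,t-h-t_j)\,dy .
\]
Lemma~\ref{lem:exp} for degree $m+2$ expands $g_h$ with a remainder which is $\oo(h^{m+3})$ in $C^0(\Gamma)$. The coefficients are smooth, since the polar coordinates in that lemma show that $V$ preserves smoothness. Lemma~\ref{lem:K} gives $\|g_h\|_{C^2(\Gamma)}\le Ch^{-4}$, and so the remainder is $\oo(h^{-4})$ in $C^2(\Gamma)$. By interpolation it is $\oo(h^{(m-1)/2})=\oo(h^{p+1})$ in $C^1(\Gamma)$.

The left-hand side of \eqref{escheme} therefore equals $\sum_{\ell=0}^ph^\ell\mathcal B_\ell\bv f+\oo(h^{p+1})$. Here $\mathcal B_0$ is the operator in \eqref{efie}, and each $\mathcal B_\ell$ is a linear map, independent of $h$, on smooth causal tangential fields. Put $\bv u_0=\bv u$ and solve $\mathcal B_0\bv u_\ell=-\sum_{i=1}^\ell\mathcal B_i\bv u_{\ell-i}$ for $\ell=1,\dots,p$. Then $\sum_\ell h^\ell\bv u_\ell$ has residual $\oo(h^{p+1})$. Since $d_\al\ge ch$, \eqref{ebound} gives the analogue of \eqref{asym} with remainder $\oo(h^p)$, and extrapolation completes the proof.
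\end{proof}

%=====================================================================
\section{Conclusions}

Reflecting the B-spline basis about $t=0$ and lumping the first matrix turns the convolution spline method into an explicit point collocation scheme with an exact energy identity. Its stability does not depend on the geometry, the mesh, the time step or the accuracy of the quadrature. Accuracy can therefore be treated separately. We obtained convergence on Lipschitz surfaces and arbitrary order on smooth ones, and showed that transient scattering by a smooth obstacle can be computed at a cost almost proportional to the number of degrees of freedom on its space--time boundary.

The results have limits. On nonsmooth surfaces the proved rate is low. High order requires the node spacing to decrease slightly faster than $h$, and the constants in Theorem~\ref{thm:main} grow as $\eps\to0$. The accelerated scheme is proved stable up to times of order $h^{-p-1}$, whereas the direct scheme is stable for all time. For the EFIE we have no bound which is explicit in the frequency. We have not carried out numerical tests, and the best practical choice of $m$, $p$ and mesh ratio remains to be determined.

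%=====================================================================
\begin{thebibliography}{99}

\bibitem{Aimi} A.~Aimi, M.~Diligenti, C.~Guardasoni, I.~Mazzieri and S.~Panizzi, An energy approach to space--time Galerkin BEM for wave propagation problems, \emph{Internat. J. Numer. Methods Engrg.} 80 (2009).

\bibitem{ABG} N.~G. Al~Hassanieh, A.~H. Barnett and L.~Greengard, Truncated kernel windowed Fourier projection: a fast algorithm for the 3D free-space wave equation, arXiv:2511.20824.

\bibitem{BH} A.~Bamberger and T.~Ha~Duong, Formulation variationnelle espace-temps pour le calcul par potentiel retard\'e de la diffraction d'une onde acoustique (I), \emph{Math. Methods Appl. Sci.} 8 (1986).

\bibitem{BK} L.~Banjai and M.~Kachanovska, Fast convolution quadrature for the wave equation in three dimensions, \emph{J. Comput. Phys.} 279 (2014).

\bibitem{BLM} L.~Banjai, Ch.~Lubich and J.~M. Melenk, Runge--Kutta convolution quadrature for operators arising in wave propagation, \emph{Numer. Math.} 119 (2011).

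\bibitem{BGH} A.~H. Barnett, L.~Greengard and T.~Hagstrom, High-order discretization of a stable time-domain integral equation for 3D acoustic scattering, \emph{J. Comput. Phys.} 402 (2020); arXiv:1904.00076.

\bibitem{BT} J.~T. Beale and S.~Tlupova, Extrapolated regularization of nearly singular integrals on surfaces, \emph{Adv. Comput. Math.} 50 (2024).

\bibitem{BBM} S.~B\"orm, C.~B\"orst and J.~M. Melenk, An analysis of a butterfly algorithm, \emph{Comput. Math. Appl.} 74 (2017); arXiv:1703.01941.

\bibitem{CDY} E.~Cand\`es, L.~Demanet and L.~Ying, A fast butterfly algorithm for the computation of Fourier integral operators, \emph{Multiscale Model. Simul.} 7 (2009).

\bibitem{DD04} P.~J. Davies and D.~B. Duncan, Stability and convergence of collocation schemes for retarded potential integral equations, \emph{SIAM J. Numer. Anal.} 42 (2004).

\bibitem{DD14} P.~J. Davies and D.~B. Duncan, Convolution spline approximations for time domain boundary integral equations, \emph{J. Integral Equations Appl.} 26 (2014); arXiv:1305.0646.

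\bibitem{deBoor} C.~de~Boor, \emph{A Practical Guide to Splines}, Springer, 1978.

\bibitem{ESM} A.~A. Ergin, B.~Shanker and E.~Michielssen, Fast evaluation of three-dimensional transient wave fields using diagonal translation operators, \emph{J. Comput. Phys.} 146 (1998).

\bibitem{HLS} E.~Hairer, Ch.~Lubich and M.~Schlichte, Fast numerical solution of nonlinear Volterra convolution equations, \emph{SIAM J. Sci. Statist. Comput.} 6 (1985).

\bibitem{Ka} M.~Kachanovska, A new class of uniformly stable time-domain Foldy--Lax models for scattering by small particles. Acoustic sound-soft scattering by circles, \emph{Multiscale Model. Simul.} 22 (2024).

\bibitem{LLT} I.~Lasiecka, J.-L. Lions and R.~Triggiani, Non homogeneous boundary value problems for second order hyperbolic operators, \emph{J. Math. Pures Appl.} 65 (1986).

\bibitem{Lu} Ch.~Lubich, On the multistep time discretization of linear initial-boundary value problems and their boundary integral equations, \emph{Numer. Math.} 67 (1994).

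\bibitem{McLean} W.~McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

\bibitem{MB} E.~Michielssen and A.~Boag, A multilevel matrix decomposition algorithm for analyzing scattering from large structures, \emph{IEEE Trans. Antennas Propag.} 44 (1996).

\bibitem{Peskin} C.~S. Peskin, The immersed boundary method, \emph{Acta Numerica} 11 (2002).

\bibitem{SV} S.~Sauter and A.~Veit, A Galerkin method for retarded boundary integral equations with smooth and compactly supported temporal basis functions, \emph{Numer. Math.} 123 (2013).

\bibitem{SOGUG} S.~Schneider, C.~\"Ozdemir, H.~Gimperlein, K.~Urban and B.~Graf, A stable boundary element method for reliable long-time industrial sound emission, arXiv:2607.02308.

\bibitem{Spitz} M.~Spitz, Regularity theory for nonautonomous Maxwell equations with perfectly conducting boundary conditions, \emph{J. Math. Anal. Appl.} 506 (2022).

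\bibitem{Tausch} J.~Tausch, Space-time Galerkin boundary element method for the wave equation, arXiv:2608.15292.

\end{thebibliography}

\end{document}
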